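\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{{\cal E}}

\begin{document}

\title{Unavoidable Level Splitting for Nonpointlike Particles\\ in Harmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Commutation relations which describe nonpointlike particles split the levels of the isotropic harmonic oscillator, but to first order there is a special case in which they do not. We determine the leading splitting for every smooth isotropic deformation with commuting momenta, in every dimension $d\ge2$. If the deformation begins at order $p^{2k}$, then all levels $n\ge4$, with at most one exception, split at an order $\le\max(k,4)$ in $m\hbar\omega$. The special case can be continued through third order, and no further. Without any assumption on Taylor series, only the canonical commutation relations keep the full degeneracy at arbitrarily low frequencies.
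\end{abstract}

\section{Introduction}

A finite minimal uncertainty in positions can be built into quantum mechanics by correcting the canonical commutation relations, see e.g. \cite{kmm}. Kempf \cite{kempf} studied the isotropic oscillator with
\begin{equation}
[\x_i,\p_j]=i\hbar(\delta_{ij}+\beta\p^2\delta_{ij}+\beta'\p_i\p_j)
\label{poly}
\end{equation}
and found to first order that its levels split unless $\beta'=\beta$. Chang, Minic, Okamura and Takeuchi \cite{cmot} then solved this model exactly. For algebraic treatments see \cite{djm,qt}, and for a recent first order study of a different radial deformation see \cite{ag}.

The exact solution shows a second order splitting at $\beta'=\beta$. However, Eq.\ref{poly} is only the beginning of a general isotropic ansatz, which contains two free functions, and the omitted terms contribute at that same order. The known spectra therefore do not decide whether a nonpointlike particle can have the degeneracies of a pointlike one. Classical mechanics suggests that it can. Deformed algebras can be read as curved momentum spaces \cite{wagner}, and on certain curved spaces there are oscillators with closed orbits \cite{higgs,perlick} which possess degenerate quantisations \cite{behrr}.

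We show that it cannot. Result 1 (Sec.4) gives the order and the coefficient of the leading splitting for arbitrary deformation functions. The decisive term arises at fourth order and is a sum of squares. Result 2 (Sec.5) characterises the canonical commutation relations by the degeneracy of the oscillator, and includes deformations which no order of perturbation theory detects. Sec.6 shows that the bounds are attained.

\section{Heisenberg algebra}

Let $d\ge2$. We consider $[\p_i,\p_j]=0$ and
\begin{equation}
[\x_i,\p_j]=i\hbar\,\Theta_{ij}(\p),\qquad
\Theta_{ij}=f(p^2)\,\delta_{ij}+g(p^2)\,p_ip_j
\end{equation}
for momenta $|p|<P$, where $0<P\le\infty$. The functions $f,g$ are smooth on $[0,P^2)$, with $f(0)=1$. The eigenvalues of $\Theta$ are $f$ and $F:=f+p^2g$, and we assume both positive, i.e. $\Theta$ invertible. Their Taylor series are written
\begin{equation}
f\sim1+\sum_{j\ge1}f_jp^{2j},\qquad F\sim1+\sum_{j\ge1}F_jp^{2j}.
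\end{equation}
The \emph{order} $k$ of the deformation is the least $j$ with $(f_j,F_j)\neq(0,0)$, and $k=\infty$ if there is none. As in \cite{kempf}, the algebra is represented on $L^2(d^dp)$ by
\begin{equation}
\x_i\psi=i\hbar\left(\Theta_{ai}\partial_{p_a}+\tfrac12(\partial_{p_a}\Theta_{ai})\right)\psi .
\label{rep}
\end{equation}

To separate the angles we write $p$ also for $|p|$ and define
\begin{equation}
\rho:=\int_0^p\frac{dp'}{F(p'^2)},\qquad w:=\frac fp,\qquad \delta:=\frac{d-1}2 .
\end{equation}
The map $\psi\mapsto u=p^\delta F^{1/2}\psi$ is unitary onto $L^2(d\rho\,d\Omega)$. The operator $\x_i/i\hbar$ is a vector field plus half its divergence, and it keeps this form under the change of measure. The vector field is $\hat p_i\partial_\rho+w\nabla_i$, where $\hat p_i=p_i/p$ and $\nabla$ is the gradient on the unit sphere. Its divergence with respect to $d\rho\,d\Omega$ is $-2\delta w\hat p_i$. Thus
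\begin{equation}
\x_iu=i\hbar\left(\hat p_i(\partial_\rho-\delta w)+w\nabla_i\right)u .
\label{xpolar}
\end{equation}

\section{The Harmonic Oscillator}

The Hamiltonian
\begin{equation}
H=\sum_{i=1}^d\left(\frac{\p_i^2}{2m}+\frac{m\omega^2\x_i^2}{2}\right)
\end{equation}
is defined as the Friedrichs extension from smooth functions of compact support in $|p|<P$. We set $\eps:=m\hbar\omega$. Since $\sum_i\hat p_i\nabla_i=0$, Eq.\ref{xpolar} shows that at angular momentum $l$ the quadratic form of $2mH$ is
\begin{equation}
\int d\rho\,\Big(\eps^2|u'-\delta wu|^2+\big(\eps^2l(l+d-2)w^2+p^2\big)|u|^2\Big).
\label{form}
\end{equation}
Let $E_{r,l}$, $r=0,1,\dots$, be the min-max values of $H$ in this sector. Those below $P^2/2m$ are discrete eigenvalues, because Eq.\ref{form} is bounded below by $\int p^2|u|^2$. For $P=\infty$ this covers all of them. The \emph{level} $n$ consists of the $\lfloor n/2\rfloor+1$ multiplets with $2r+l=n$. We abbreviate
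\begin{equation}
\lambda:=l+\frac d2-1\ge0,\qquad \nu:=n+\frac d2=2r+\lambda+1 .
\end{equation}

In the variables $\xi=\rho/\sqrt\eps$, $z=p^2/\eps$, $W=\sqrt\eps\,w$, the radial part of $2H/\hbar\omega$ reads
\begin{equation}
h=-\partial_\xi^2+\left(\lambda^2-\tfrac14\right)W^2+\delta\,(W^2+\partial_\xi W)+z,
\label{h}
\end{equation}
where $W=f(\eps z)/\sqrt z$ and $\partial_\xi=2\sqrt z\,F(\eps z)\,\partial_z$. Taylor expansion gives $h\sim h_0+\sum_{j\ge1}\eps^jV_j$. Here the $V_j$ are polynomials in $\xi^2$, and $h_0=-\partial_\xi^2+(\lambda^2-\frac14)\xi^{-2}+\xi^2$ has the simple eigenvalues $2\nu$.

For fixed $r,l$ the Rayleigh-Schr\"odinger series is an asymptotic expansion of $2E_{r,l}/\hbar\omega$ as $\eps\to0$. We recall the standard argument \cite{simon}. The terms of the formal eigenvector are $\xi^{\lambda+1/2}e^{-\xi^2/2}$ times polynomials in $\xi^2$. Truncating this series and cutting it off at a fixed momentum gives approximate eigenvectors with errors of any prescribed order in $\eps$. There is thus spectrum within that error of the truncated eigenvalue series.

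To see that no eigenvalue is missed, localise with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $\xi\le T$ and $\chi_1=0$ for $\xi\ge2T$. The localisation error is $O(T^{-2})$. On $\xi\le2T$ we have $h-h_0\to0$ uniformly. On $\xi\ge T$, Eq.\ref{form} gives $h\ge z\ge T^2/2$ for small $\eps$. Letting $\eps\to0$ and then $T\to\infty$ yields $\liminf2E_{r,l}/\hbar\omega\ge2\nu$ for each $r$, which identifies the eigenvalues.

We will use perturbation theory only through the following rule. If two such operators agree through order $\eps^{j-1}$, so do their eigenvalue series. At order $\eps^j$ the series then differ by the expectation value, in the eigenstate of $h_0$, of the difference of the two $V_j$.

Suppose that $(f_j,F_j)$ is changed by $(\varphi,\Phi)$ while the lower coefficients are kept fixed. At fixed $\xi$ and to leading order, $\sqrt z$ changes by $\eps^j\Phi\,\xi^{2j+1}/(2j+1)$. Hence $z$ changes by $\eps^jB\xi^{2j+2}$ and $W$ by $\frac12\eps^jA\xi^{2j-1}$, where
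\begin{equation}
B=\frac{2\Phi}{2j+1},\qquad A=2\varphi-B .
\label{AB}
\end{equation}
By Eq.\ref{h}, the $\eps^j$ coefficient of the eigenvalue changes by
\begin{equation}
X_j(A,B):=A(\lambda^2+\sigma_j)M_{j-1}+BM_{j+1},
\label{Xj}
\end{equation}
with $\sigma_j:=\big((d-1)(2j+1)-1\big)/4>0$ and $M_j:=\langle\xi^{2j}\rangle$.

The moments of the ordinary oscillator obey $M_0=1$, $M_1=\nu$ and the hypervirial recursion (see e.g. \cite{css})
\begin{equation}
(j+1)M_{j+1}=(2j+1)\nu M_j-j(\lambda^2-j^2)M_{j-1}.
\label{rec}
\end{equation}
Thus $M_j$ has degree at most $j/2$ in $\lambda^2$, and
\begin{align}
M_2&=(3\nu^2-\lambda^2+1)/2,\qquad M_3=\nu(5\nu^2-3\lambda^2+7)/2,\nonumber\\
M_4&=(35\nu^4-30\nu^2\lambda^2+3\lambda^4+130\nu^2-30\lambda^2+27)/8,\label{moments}\\
M_5&=\nu(63\nu^4-70\nu^2\lambda^2+15\lambda^4+490\nu^2-230\lambda^2+407)/8.\nonumber
\end{align}

For general $j$ we use the eigenfunctions $\xi^{\lambda+1/2}e^{-\xi^2/2}L_r^\lambda(\xi^2)$. The multiplication formula
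\[
L_r^\lambda\Big(\frac y{1-t}\Big)=(1-t)^{-r}\sum_{i=0}^r\binom{r+\lambda}{i}(-t)^iL_{r-i}^\lambda(y)
\]
and orthogonality give $\langle e^{t\xi^2}\rangle=(1-t)^{-\nu}\sum_ie_i(r)t^{2i}$, with $e_i(r):=\binom ri\binom{\nu-1-r}{i}$. Therefore
\begin{equation}
M_j=\sum_{i}\mu_{ji}\,e_i(r),\qquad \mu_{ji}=\frac{j!\,(\nu)_{j-2i}}{(j-2i)!},
\label{mu}
\end{equation}
where $(\nu)_j$ is the rising factorial and $\mu_{ji}=0$ for $2i>j$.

Now fix a level $n\ge4$, so that $\nu\ge5$ and $r=0,1,2$ all occur, and let $j\ge3$. Eliminating $\lambda^2$ with Eq.\ref{rec},
\[
X_j=\frac Aj\,Y+\Big(B-\frac{j+1}{j}A\Big)M_{j+1},\qquad
Y:=(2j+1)\nu M_j+j(j^2+\sigma_j)M_{j-1}.
\]
We have $e_0=1$, $e_i(r)=0$ for $r<i$, and $e_1(1),e_2(2)>0$. So $X_j$ takes the same value at $r=0,1,2$ exactly if its coefficients of $e_1$ and $e_2$ vanish. The ratio
\[
\frac{\mu_{j2}}{\mu_{j1}}=\frac{j-2}{\nu+j-3}\cdot\frac{j-3}{\nu+j-4}
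\]
is zero for $j=2,3$ and increases strictly from $j=3$ on. The corresponding ratio for $Y$ is a weighted mean of those for $M_{j-1}$ and $M_j$, so it is strictly smaller than that for $M_{j+1}$. The two pairs of coefficients are thus linearly independent, and we conclude:
\begin{equation}
(A,B)\mapsto\big(X_j|_{r=1}-X_j|_{r=0},\ X_j|_{r=2}-X_j|_{r=0}\big)
\ \mbox{ is invertible.}
\label{inv}
\end{equation}

\section{Leading corrections to the spectra}

Statement \ref{inv} settles deformations of order $k\ge3$. For $k\le2$ there are cancellations, which we control by expanding around a degenerate system that absorbs $f_1$ and $f_2$ exactly. Set
\begin{equation}
\beta:=f_1,\qquad\gamma:=f_2,\qquad Q:=1+2\beta p^2+(\beta^2+2\gamma)p^4 .
\end{equation}
In the scaled variable, $Q=1+az+bz^2$ with $a=2\beta\eps$ and $b=(\beta^2+2\gamma)\eps^2$. The deformation with $f=\sqrt Q$, $F=Q$ near $p=0$ has the given $f_1,f_2$. Classically it is a Bertrand system of Perlick's second type \cite{perlick}. Degenerate quantisations of these systems are known \cite{behrr}, and we verify directly the version which we need.

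With $\partial_\xi=2\sqrt z\,Q\,\partial_z$ and constants $Z_0=O(\eps)$, $Z_1=1+O(\eps^2)$, let
\begin{equation}
\tilde h:=-\partial_\xi^2+\left(\lambda^2-\tfrac14\right)\frac Qz+Z,\qquad
Z:=Z_0+Z_1z-\tfrac32ab\,z^2-\tfrac54b^2z^3 .
\end{equation}
Define
\begin{equation}
R:=\sqrt{Z_1+\tfrac14a^2+b\left(\nu^2+\tfrac54\right)},\qquad
\E_\nu:=Z_0+2\nu R+a\left(\nu^2+\tfrac14\right),
\label{Enu}
\end{equation}
and further $\eta:=\lambda+\frac12$, $v:=a\nu+R+b\nu z$ and $u_0:=z^{\eta/2}\exp\left(-\int_0^z\frac v{2Q}\,dz\right)$. Then $\partial_\xi u_0/u_0=\eta Q/\sqrt z-\sqrt z\,v$, and with $Q'=dQ/dz$,
\[
\partial_\xi^2u_0/u_0=\eta(\eta-1)Q^2/z+Q\big(2\eta Q'-(2\eta+1)v-2b\nu z\big)+zv^2 .
\]
Comparing powers of $z$ shows that
\[
zv^2-Z+\E_\nu=Q\big(\E_\nu-Z_0+b(\nu^2+\tfrac54)z\big).
\]
Hence $(\E_\nu-\tilde h)(u_0y)=u_0Q\,Dy$ for any $y(z)$, where
\begin{align*}
D={}&4zQ\,\partial_z^2+\big((4\eta+2)Q+4zQ'-4zv\big)\partial_z+\eta(\eta-1)(a+bz)\\
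&+2\eta Q'-(2\eta+1)v-2b\nu z+\E_\nu-Z_0+b(\nu^2+\tfrac54)z .
\end{align*}
Using $\nu=2r+\lambda+1$, this acts on monomials as
\begin{equation}
\tfrac14Dz^j=j(j+\lambda)z^{j-1}+(j-r)\big(a(j-r)-R\big)z^j+b(j-r)(j-r+1)z^{j+1}.
\end{equation}

So $D$ maps polynomials of degree $\le r$ to polynomials of degree $\le r-1$, and must annihilate one of them. Its coefficients follow recursively from $y(0)=1$. They are analytic in $\eps$, and at $\eps=0$ it is proportional to $L^\lambda_r$. The expansion of $u_0y$ in $\eps$ is therefore a formal eigenvector of the kind described in Sec.3. Consequently the eigenvalue series of $\tilde h$ is the expansion of $\E_\nu$, which depends on $r,l$ only through $n$.

However, the commutation relations do not produce $\tilde h$. They fix the term $\delta(W^2+\partial_\xi W)$ in Eq.\ref{h}. For $f=\sqrt Q$, $F=Q$ we have
\[
\sqrt Q=1+\beta\eps z+\gamma\eps^2z^2-\beta\gamma\eps^3z^3+(\beta^2\gamma-\tfrac12\gamma^2)\eps^4z^4+O(\eps^5),
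\]
and therefore
\begin{align}
W^2+\partial_\xi W&=\frac{Q+(bz^2-1)\sqrt Q}{z}\nonumber\\
&=\beta\eps+(2\beta^2+3\gamma)\eps^2z+\beta(\beta^2+3\gamma)\eps^3z^2+\tfrac52\gamma^2\eps^4z^3+O(\eps^5).
\end{align}
The first two terms are absorbed by the choice
\begin{equation}
Z_0=\delta\beta\eps,\qquad Z_1=1+\delta(2\beta^2+3\gamma)\eps^2,
\end{equation}
which we make from now on. There remains $h-\tilde h=c_3\eps^3z^2+c_4\eps^4z^3+O(\eps^5)$, with
\begin{equation}
c_3=\frac\beta2\Big((d+5)\beta^2+3(d+3)\gamma\Big),\qquad
c_4=\frac54\Big((d-1)\gamma^2+(\beta^2+2\gamma)^2\Big).
\label{c34}
\end{equation}
Since $d\ge2$, the coefficient $c_4$ vanishes only if $\beta=\gamma=0$.

We return to a general deformation with $k<\infty$. Let $\varphi_j$ and $\Phi_j$ be the coefficients of $p^{2j}$ in $f-\sqrt Q$ and $F-Q$, so that $\varphi_1=\varphi_2=0$. Put $c_j:=0$ for $j\ne3,4$, and define
\begin{equation}
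K:=\min\{\,j:\ (\varphi_j,\Phi_j,c_j)\ne(0,0,0)\,\}.
\label{K}
\end{equation}
If $(\beta,\gamma)\ne(0,0)$, then $k\le2$ and $c_4>0$, so $K\le4$. Otherwise $Q=1$, $\tilde h=h_0$ and $K=k$. In both cases $h$ and $\tilde h$ agree through order $\eps^{K-1}$. Taking $A,B$ from Eq.\ref{AB} with $j=K$ and $(\varphi,\Phi)=(\varphi_K,\Phi_K)$, the rule of Sec.3 gives
\begin{equation}
E_{r,l}=\frac{\hbar\omega}2\Big(\E_\nu+\eps^KX+O(\eps^{K+1})\Big),\qquad
X:=X_K(A,B)+c_KM_{K-1}.
\label{main}
\end{equation}

It remains to see whether $X$ varies within a level. We write $\simeq$ for equality up to terms depending on $\nu$ alone, and use Eqs.\ref{moments}. For $K=1,2$ we have $A=-B$, and
\begin{equation}
X\simeq-\Phi_1\lambda^2\quad(K=1),\qquad X\simeq-\Phi_2\,\nu\lambda^2\quad(K=2).
\label{K12}
\end{equation}
Here every level $n\ge2$ splits completely, i.e. all its multiplets separate.

For $K=3,4$ we obtain
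\begin{equation}
X\simeq\nu^{K-3}\big(\alpha_1\lambda^4+(\alpha_2\nu^2+\alpha_3)\lambda^2\big)
\label{K34}
\end{equation}
with the coefficients
\[
\begin{array}{c|ccc}
K&\alpha_1&\alpha_2&\alpha_3\\ \hline
3&-\frac12A+\frac38B&\frac32A-\frac{15}4B&\frac12(1-\sigma_3)A-\frac{15}4B-\frac12c_3\\[3pt]
4&-\frac32A+\frac{15}8B&\frac52A-\frac{35}4B&\frac12(7-3\sigma_4)A-\frac{115}4B-\frac32c_4
\end{array}
\]
The determinants of $(A,B)\mapsto(\alpha_1,\alpha_2)$ are $21/16$ and $135/16$. Since $(A,B,c_K)\ne0$, the $\alpha_i$ cannot all vanish. If $\alpha_1\neq0$, then $X$ is quadratic in $\lambda^2$ and varies within every level $n\ge4$. If $\alpha_1=0$, the slope $\alpha_2\nu^2+\alpha_3$ vanishes for at most one $n$, and all other levels $n\ge2$ split completely.

Finally, if $K\ge3$ and $c_K=0$, which includes all $K\ge5$, then $X$ varies within every level $n\ge4$ by statement \ref{inv}. Whenever $X$ varies, it is a nonconstant polynomial of degree at most $(K+1)/2$ in $\lambda^2$, and so takes no value more often than that. We have proved:

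\medskip\noindent{\bf Result 1.} {\it Let $d\ge2$ and let the deformation have finite order $k$. Then $K\le\max(k,4)$, and the energies obey Eq.\ref{main} as $\omega\to0$ at fixed $r,l$. Every level $n\ge4$, with at most one exception, acquires a width of exact order $\hbar\omega\,\eps^K$. In each such level, for sufficiently small $\omega$, at most $\lfloor(K+1)/2\rfloor$ multiplets share an energy. An exception requires $k\le2$ and $K\in\{3,4\}$, and then all other levels $n\ge2$ split completely. In particular, at least one of the levels $n=2,3,4$ always splits at order $K$.}

\section{Beyond perturbation theory}

We call the spectrum \emph{fully degenerate} at the frequency $\omega$ if, for all $r,l$, we have $E_{r+1,l}=E_{r,l+2}$ whenever one of the two lies below $P^2/2m$. Assume that this holds along a sequence $\omega\to0$. By Result 1 we then have $k=\infty$, so that $f-1$ and $F-1$ vanish faster than any power at $p=0$. To show that they vanish identically we use highly excited states.

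Let $N_l(t)$ count the eigenvalues $\le t$ of the form \ref{form}, where $0<t<P^2$. If $\eps\to0$ and $\eps l\to L>0$, then
\begin{equation}
\eps N_l(t)\to J(t,L):=\frac1\pi\int_0^P\Big(t-p^2-\frac{L^2f^2}{p^2}\Big)_+^{1/2}\,\frac{dp}F .
\label{weyl}
\end{equation}
Indeed, choose an interval $[\rho_1,\rho_2]$ such that $L^2w^2>2t$ to its left and $p^2>t$ to its right. By Eq.\ref{form} the outer pieces, when decoupled, contribute no eigenvalues $\le t$. On the interval $w$ is bounded, so that for any $0<\theta<1$
\[
(1-\theta)|u'|^2-C_\theta|u|^2\le|u'-\delta wu|^2\le(1+\theta)|u'|^2+C_\theta|u|^2 .
\]
The usual Weyl law on a compact interval with Dirichlet and Neumann conditions \cite{rs}, followed by $\theta\to0$, gives Eq.\ref{weyl}.

Full degeneracy means $N_{l+2j}=(N_l-j)_+$. In the limit,
\[
J(t,L')=\big(J(t,L)-(L'-L)/2\big)_+\qquad(L'>L>0).
\]
Thus $J+L/2$ is independent of $L$ as long as $J>0$. The same holds for the canonical expression $J_0=(t/4-L/2)_+$.

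Let $\chi$ be smooth with compact support in $(0,P^2)$. For small $L$, both $J$ and $J_0$ are positive on this support. Hence
\begin{align}
G(s)&:=\int dt\,\chi(t)\,(J-J_0)(t,\sqrt s)\nonumber\\
&\phantom{:}=\int_0^Pdp\left[\frac1F\,\Psi\Big(p^2+\frac{sf^2}{p^2}\Big)-\Psi\Big(p^2+\frac s{p^2}\Big)\right]
\end{align}
is constant for small $s>0$. Here $\Psi(y):=\frac1\pi\int_0^\infty\chi(y+t)\sqrt t\,dt$ is smooth and vanishes for $y$ above the support of $\chi$.

The $j$'th derivative of the integrand with respect to $s$ is bounded by
\[
C\,p^{-2j}\big(|f^{2j}/F-1|+s\,|f^2-1|/p^2\big).
\]
This stays bounded as $p\to0$, because $k=\infty$. So $G$ is smooth up to $s=0$, and $G^{(j)}(0)=0$ for $j\ge1$. Explicitly,
\begin{equation}
\int dt\,\chi^{(j)}(t)I_j(t)=0,\qquad
I_j(t):=\int_0^{\sqrt t}\frac{\sqrt{t-p^2}}{p^{2j}}\Big(\frac{f^{2j}}F-1\Big)dp .
\end{equation}
Since $\chi$ is arbitrary, $I_j$ is a polynomial on $(0,P^2)$. It vanishes faster than any power at $t=0$, so it is zero. Abel's transform is injective, as one sees by convolving with $t^{-1/2}$ and differentiating twice. Hence $f^{2j}=F$. Taking $j=1,2$ gives $f=F=1$.

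For $P=\infty$ we can go on to arbitrary frequencies. The forms \ref{form} have a domain independent of $\eps>0$ and depend analytically on $\eps$, and the resolvent is compact. The eigenvalues are simple, because the radial equation has only one solution regular at $p=0$. By analytic perturbation theory for forms \cite{kato}, each $E_{r,l}$ is then real analytic in $\omega>0$. A difference $E_{r+1,l}-E_{r,l+2}$ which is not identically zero therefore has isolated zeros. Altogether:

\medskip\noindent{\bf Result 2.} {\it Let $d\ge2$ and $\Theta_{ij}\not\equiv\delta_{ij}$. There is an $\omega_*>0$ such that the spectrum is not fully degenerate at any $\omega<\omega_*$. If $P=\infty$, it is fully degenerate for at most finitely many frequencies in each bounded interval. If moreover $k<\infty$, the same finiteness holds separately for each level which splits according to Result 1.}

\section{Special cases}

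For the polynomial algebra Eq.\ref{poly} we have $\gamma=0$ and $\Phi_1=\beta'-\beta$. For $\beta'\ne\beta$, Eq.\ref{K12} gives the splitting $\frac12\hbar\omega\eps(\beta-\beta')\lambda^2$ of \cite{kempf}. For $\beta'=\beta$ we have $K=2$ and $\Phi_2=-\beta^2$, and the $\eps^2$ term of Eq.\ref{main} is $\frac12\hbar\omega\eps^2\beta^2\nu\big(\lambda^2+(6d-3)/4\big)$. Both agree with the expansion of the exact spectrum of \cite{cmot},
\begin{align*}
\frac{E_{r,l}}{\hbar\omega}={}&\nu\sqrt{1+\eps^2\big(\beta^2l(l+d-2)+(d\beta+\beta')^2/4\big)}\\
&+\frac\eps2\Big((\beta+\beta')\nu^2+(\beta-\beta')\big(l(l+d-2)+d^2/4\big)+\beta'd/2\Big).
\end{align*}

The bound $K\le4$ is attained. For $\beta>0$, Eqs.\ref{c34},\ref{K} show that $K=4$ exactly if $f$ and $F$ agree through order $p^6$ with
\begin{equation}
F=f^2=1+2\beta p^2+\frac{d-1}{3(d+3)}\,\beta^2p^4 .
\label{best}
\end{equation}
This algebra is defined for all momenta and continues the case $\beta'=\beta$. It obeys $F\ge f\ge1+\beta_0p^2$ with $\beta_0=\beta\sqrt{(d-1)/(3d+9)}$. Hence $\Delta x_i\Delta p_i\ge\frac\hbar2(1+\beta_0(\Delta p_i)^2)$, and the particle is nonpointlike, with $\Delta x_i\ge\hbar\sqrt{\beta_0}$. For Eq.\ref{best} we have $A=B=0$ and $c_4=5(d-1)(d+8)\beta^4/(36(d+3))$, so that
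\begin{equation}
E_{r,l}\simeq-\hbar\omega\left[\frac{5(d-1)(d+8)}{48(d+3)}\,(\beta\eps)^4\Big(n+\frac d2\Big)\,l(l+d-2)+O(\eps^5)\right].
\end{equation}
For $d=3$ we have $f^2=1+2\beta p^2+\beta^2p^4/9$, and the numerical factor is $55/144$.

The exceptional level in Result 1 can also occur. Take any $(\beta,\gamma)$ and fix $n=4$ or $n=5$, which are the levels with three multiplets. Choose $F_1,F_2$ so that $\Phi_1=\Phi_2=0$. By statement \ref{inv} we can then choose $(f_j,F_j)$, successively for $j=3,4,\dots$, so that the three energies agree at order $\eps^j$. Borel's lemma provides smooth positive $f,F$ with these Taylor coefficients. The chosen level then stays degenerate to all orders.

Lastly, exceptional frequencies in Result 2 do exist. Fix any $\eps_0>0$ and $\kappa>0$. With $\theta=\sqrt\kappa\,\rho\in(0,\pi/2)$ and $C=\eps_0^2\delta\kappa/2$, define a deformation through
\begin{equation}
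w=\frac{\sqrt\kappa}{\sin\theta},\qquad
p^2=\Big(\frac1\kappa+\frac C4\Big)\tan^2\theta-C\tan^2\frac\theta2 .
\end{equation}
Here $p^2=\rho^2+O(\rho^4)$ is smooth in $\rho^2$. It increases to infinity with positive derivative, since $\tan\theta\sec^2\theta\ge2\tan\frac\theta2\sec^2\frac\theta2$. So $f=pw$ and $F=dp/d\rho$ are admissible, with $P=\infty$, and they are not canonical since $w\neq1/\rho$.

Now $\eps_0^2\delta(w^2+\partial_\rho w)=C+C\tan^2\frac\theta2$, and the half angle terms cancel at $\eps=\eps_0$. Up to a constant, the radial part of $2mH$ becomes
\[
\eps_0^2\kappa\Big(-\partial_\theta^2+\frac{\lambda^2-1/4}{\sin^2\theta}+\frac{\zeta^2-1/4}{\cos^2\theta}\Big),\qquad
\zeta:=\sqrt{\frac14+\frac{1/\kappa+C/4}{\eps_0^2\kappa}} .
\]
This is the P\"oschl-Teller operator of the Higgs oscillator \cite{higgs}, with eigenvalues $\eps_0^2\kappa(\nu+\zeta)^2$. The spectrum is thus fully degenerate at the frequency $\omega=\eps_0/m\hbar$.

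\section{Discussion}

The splitting found in \cite{kempf,cmot} for a two-parameter model is a property of all smooth isotropic deformations with commuting momenta. The closed orbit systems $F=f^2=Q$ come nearest to evading it. They fail because the commutation relations fix the operator $\sum_i\x_i^2$ completely, which leaves no freedom to add the term that a degenerate quantisation requires.

For tests of nonpointlikeness this has two consequences. A small splitting need not mean a comparably small $\beta m\hbar\omega$, since in Eq.\ref{best} the levels shift at first order and split only at fourth. On the other hand, no choice of higher terms removes the splitting, and for $\beta\ne0$ it appears by fourth order among the levels $n\le4$.

We have not decided whether a level $n\ge6$ can stay degenerate to all orders, and Result 2 does not give an explicit $\omega_*$. Anisotropic $\Theta$ and noncommuting momenta are not covered by our arguments.

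\begin{thebibliography}{99}
\bibitem{kmm} A. Kempf, G. Mangano, R.B. Mann, Phys. Rev. D 52 (1995) 1108.
\bibitem{kempf} A. Kempf, J. Phys. A 30 (1997) 2093, hep-th/9604045.
\bibitem{cmot} L.N. Chang, D. Minic, N. Okamura, T. Takeuchi, Phys. Rev. D 65 (2002) 125027, hep-th/0111181.
\bibitem{djm} I. Dadi\'c, L. Jonke, S. Meljanac, hep-th/0210264.
\bibitem{qt} C. Quesne, V.M. Tkachuk, math-ph/0312029.
\bibitem{ag} M. Afrasiar, X.-H. Ge, arXiv:2610.28061.
\bibitem{wagner} F. Wagner, arXiv:2110.11067.
\bibitem{higgs} P.W. Higgs, J. Phys. A 12 (1979) 309.
\bibitem{perlick} V. Perlick, Class. Quantum Grav. 9 (1992) 1009.
\bibitem{behrr} A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco, D. Riglioni, arXiv:1304.4544.
\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A 38 (1983) 295.
\bibitem{css} R. Cordero-Soto, S.K. Suslov, arXiv:0908.0032.
\bibitem{rs} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics IV}, Academic Press (1978), Sec. XIII.15.
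\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer (1976), Ch. VII, Sec. 4.
\end{thebibliography}

\end{document}
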